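\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\numberwithin{equation}{section}

\title{Dominance of Empirical BLUPs over Least Squares for Linear Mixed-Effects Models with Arbitrary Imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction in a Gaussian linear mixed-effects model with $r$ variance components and arbitrary design matrices. The best linear unbiased predictor (BLUP) always improves on least squares, but it requires the unknown variances. Whether the improvement survives likelihood estimation of these variances, uniformly over unbalanced designs, has been unresolved even for one component. We prove that it does for restricted maximum likelihood (REML). If each component and the error have at least $m$ degrees of freedom of their own, and $m>Cr^2\log(2r)$, then the empirical BLUP retains at least a fraction $1-Cr^2\log(2r)/m$ of the BLUP's risk reduction. The constant $C$ is absolute, and the bound holds in finite samples for all designs and parameter values. We also show that the Efron--Morris maximum likelihood rule for normal means with unequal variances is ensemble minimax once the number of means exceeds an absolute constant. If a common mean is fitted as well, this remains true for REML, but it fails for maximum likelihood in every dimension.
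\end{abstract}

\section{Introduction}

Prediction of random effects is a main use of linear mixed-effects models in animal breeding~\cite{Henderson}, small area estimation~\cite{FH}, and many other fields~\cite{Robinson}. The standard predictor is the empirical best linear unbiased predictor (EBLUP). It is the BLUP with the variance components replaced by their maximum likelihood (ML) or restricted ML (REML) estimates~\cite{PT}. Its natural competitor is the least squares (LS) predictor, which treats all effects as fixed and needs no variance estimates.

With known variances, the BLUP has smaller mean squared error than LS. Estimating the variances adds a nonnegative term to the error; see Kackar and Harville~\cite{KH}. The basic question is whether this term can exceed what was gained. In the balanced one-way layout the EBLUP is of James--Stein type~\cite{JS}, and the comparison can be made exactly; see Efron and Morris~\cite{EM73} and Peixoto and Harville~\cite{PH}. For unbalanced data, Prasad and Rao~\cite{PR}, Datta and Lahiri~\cite{DL}, and Das, Jiang and Rao~\cite{DJR} expand the added term as the number of clusters grows. These expansions assume regularity of the design and do not give a comparison that is uniform in the design and the parameters.

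The simplest unbalanced case is that of normal means with known unequal variances. Here the likelihood-based rule goes back to Efron and Morris~\cite{EM73,EM75}, and it is generally not minimax in the ordinary sense~\cite{Tan}. Morris~\cite{Morris} compared such rules with the raw data by their risk averaged over the random effects. Brown, Nie and Xie~\cite{BNX} call a rule \emph{ensemble minimax} if it does no worse than the raw data for every value of the random-effects variance. They, and Maruyama, Brown and George~\cite{MBG}, established this property for explicit rules of James--Stein type. For the likelihood-based rule, we know of no number of means for which the property has been proved under arbitrary variances. Nor do we know of such a result for the EBLUP with several variance components.

There are two obstacles. First, an unbalanced likelihood can have several modes, and a few very precise observations can determine the global one. The variance estimates therefore need not be accurate, however many clusters there are. Second, the gain of the BLUP tends to zero as the random-effects variances grow. No additive bound on the cost of estimation can then imply dominance. The cost must be bounded by a fraction of the gain itself.

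In this article, we prove such a bound for REML. The only assumption on the design is a lower bound on its analysis-of-variance degrees of freedom. The proof rests on a dichotomy. Either some component is small relative to the noise in many directions, in which case the gain is large, or every component is estimated with small relative error. We also settle the unequal-variance problem for all dimensions above an absolute constant, and show that ML, unlike REML, fails in every dimension when a mean is fitted. Our constants are not sharp, and we do not determine the smallest number of degrees of freedom that suffices.

The rest of the article is arranged as follows. Section~\ref{sec:model} gives the model and the conditions, and Section~\ref{sec:main} states the results. Section~\ref{sec:exact} contains two exact calculations that show what can and cannot be improved. Section~\ref{sec:disc} discusses the remaining questions. All proofs are in the appendices.

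\section{Linear Mixed-Effects Models and Prediction Risk}\label{sec:model}

Let the response $y\in\mathbb R^N$ satisfy
\begin{equation}\label{model}
y=\mu+\epsilon,\qquad \mu=X\beta+\sum_{k=1}^r Z_kb_k .
\end{equation}
Here $r\ge1$, the matrices $X,Z_1,\dots,Z_r$ are known, and $\beta$ is a vector of fixed effects. The vectors $b_k\sim N(0,v^2\theta_kI)$ and $\epsilon\sim N(0,v^2I_N)$ are independent, with $v^2>0$ and $\theta=(\theta_1,\dots,\theta_r)\in[0,\infty)^r$. A known correlation matrix for $b_k$ can be absorbed into $Z_k$. The matrix $X$ may be absent.

Let $K$ be an $N\times n$ matrix whose columns form an orthonormal basis of the orthogonal complement of the column space of $X$. Put
\[
w=K'y,\qquad V_k=K'Z_kZ_k'K,\qquad H(\theta)=I_n+\sum_{k=1}^r\theta_kV_k,
\]
so that $w\sim N(0,v^2H(\theta))$. The REML estimator $(\hat\theta,\hat v^2)$ is any measurable choice of a global minimizer of
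\begin{equation}\label{reml}
n\log v^2+\log\det H(\theta)+\frac{w'H^{-1}(\theta)w}{v^2}
\end{equation}
over $[0,\infty)^r\times(0,\infty)$. If $v^2$ is known, we minimize over $\theta$ only and set $\hat v^2=v^2$. Without fixed effects, REML is the same as ML.

The BLUP of $\mu$ is
\[
\hat\mu(\theta)=y-KH^{-1}(\theta)w,
\]
and the EBLUP is $\hat\mu(\hat\theta)$. The LS predictor is the projection of $y$ on the column space of $(X,Z)$, where $Z=(Z_1,\dots,Z_r)$. The risk of a predictor $\tilde\mu$ is $\E\|\tilde\mu-\mu\|^2$, the expectation being over both the random effects and the errors. We denote the three risks by $R_{\rm BLUP}$, $R_{\rm EBLUP}$ and $R_{\rm LS}$. In particular, $R_{\rm LS}=v^2\rank(X,Z)$.

Let $Z_{-k}$ be $Z$ with the block $Z_k$ removed, and define
\[
\nu_0=N-\rank(X,Z),\qquad \nu_k=\rank(X,Z)-\rank(X,Z_{-k});\quad k=1,\dots,r.
\]
Thus $\nu_0$ is the residual degrees of freedom, and $\nu_k$ is the degrees of freedom of the $k$-th term after adjusting for all other terms. For a positive integer $m$, we impose two conditions.
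\begin{enumerate}
\item[(A1)] $\nu_k\ge m$ for $k=1,\dots,r$.
\item[(A2)] Either $\nu_0\ge m$ or $v^2$ is known.
\end{enumerate}

These conditions involve ranks only. They do not restrict the cluster sizes, the leverages, the nonzero singular values of the design, or the parameters. They also ensure that \eqref{reml} has a minimizer almost surely. Indeed, $\det H(\theta)\to\infty$ as $\|\theta\|\to\infty$. When $v^2$ is estimated, $w'H^{-1}(\theta)w$ is in addition bounded below by the residual sum of squares, which is almost surely positive.

\section{Finite-Sample Risk Properties}\label{sec:main}

We bound the cost of estimating the variances by a fraction of the gain available when they are known. We first treat model \eqref{model} and then the normal means problem.

\subsection{Several variance components}

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Suppose that (A1) and (A2) hold with $m>C_0r^2\log(2r)$. Then for all $\beta$, $v^2>0$ and $\theta\in[0,\infty)^r$, the EBLUP based on REML satisfies
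\begin{equation}\label{mainbound}
R_{\rm EBLUP}-R_{\rm BLUP}\le \frac{C_0r^2\log(2r)}{m}\,\bigl(R_{\rm LS}-R_{\rm BLUP}\bigr).
\end{equation}
In particular, $R_{\rm EBLUP}<R_{\rm LS}$ at every parameter value.
\end{thm}

Note that \eqref{mainbound} covers zero variance components and arbitrarily large ones. It does not require the likelihood to be unimodal. For fixed $r$, the order $1/m$ cannot be improved; Example~\ref{ex:bal} shows this for $r=1$.

For $r=1$, the theorem covers the unbalanced one-way layout with covariates. It also covers ridge and kernel regression with the penalty chosen by REML. Dividing each observation by its standard error shows that it covers the Fay--Herriot model~\cite{FH} with arbitrary covariates, under precision-weighted loss. Two further cases follow by counting ranks.

\begin{coro}\label{coro}
Let $p=\rank(X)$. Conditions (A1) and (A2) hold in the following models.
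\begin{enumerate}
\item[(i)] There are $M$ clusters, each with $r$ independent random coefficients and a within-cluster random-effects design of rank $r$. Here one may take $m=\min\{M-p,\ N-Mr-p\}$.
\item[(ii)] There are two crossed random factors with $M_1$ and $M_2$ observed levels in a connected design. Here $r=2$, and one may take $m=\min\{M_1-1,\ M_2-1,\ N-M_1-M_2+1\}-p$.
\end{enumerate}
In either model, if $m>C_0r^2\log(2r)$, the EBLUP strictly dominates LS whatever the cluster sizes or cell counts.
\end{coro}

\subsection{Normal means with unequal variances}

Now suppose that
\begin{equation}\label{means}
y_i=\mu_i+e_i,\qquad \mu_i\sim N(\beta,A),\qquad e_i\sim N(0,D_i);\quad i=1,\dots,m,
\end{equation}
where all the $\mu_i$ and $e_i$ are independent, $D_1,\dots,D_m>0$ are known, and $A\ge0$ is unknown. The loss is the unweighted sum of squared errors. The LS predictor is $y$, with risk $R_{\rm LS}=\sum_iD_i$. Given an estimator $\hat A$, the EBLUP is
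\begin{equation}\label{em}
\hat\mu_i=y_i-\frac{D_i}{\hat A+D_i}(y_i-\hat\beta).
\end{equation}
Here $\hat\beta=0$ if $\beta$ is known to be zero. Otherwise $\hat\beta$ is the mean of the $y_i$ with weights $(\hat A+D_i)^{-1}$. The BLUP uses $A$ in place of $\hat A$. If a likelihood has several global maximizers on $[0,\infty)$, we take the largest.

\begin{thm}\label{thm:means}
There is an absolute constant $C_0'$ such that the following hold for all $m>C_0'$, $D_1,\dots,D_m>0$ and $A\ge0$.
\begin{enumerate}
\item[(i)] If $\beta$ is known to be zero and $\hat A$ is the ML estimator, then
\[
R_{\rm EBLUP}-R_{\rm BLUP}\le \frac{C_0'}{m}\,(R_{\rm LS}-R_{\rm BLUP}).
\]
\item[(ii)] If $\beta$ is unknown and $\hat A$ is the REML estimator, then
\[
R_{\rm EBLUP}-R_{\rm BLUP}\le \Bigl(\frac{C_0'}{m}\Bigr)^{1/2}(R_{\rm LS}-R_{\rm BLUP}).
\]
\end{enumerate}
In both cases $R_{\rm EBLUP}<\sum_iD_i$, so the rule \eqref{em} is ensemble minimax.
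\end{thm}

REML cannot be replaced by ML in part (ii), no matter how large $m$ is.

\begin{thm}\label{thm:ml}
In \eqref{means}, let $m\ge2$, $D_1=\delta$ and $D_2=\dots=D_m=1$. Suppose that $\beta$ and $A$ are estimated jointly by ML. Then
\[
\liminf_{\delta\downarrow0}\frac{R_{\rm EBLUP}}{R_{\rm LS}}\ge 2A .
\]
Hence, for every $m\ge2$, there are variances $D_i$ for which this rule is not ensemble minimax.
\end{thm}

The cause is a familiar degeneracy of normal likelihoods. The fitted mean can match the most precise observation, which creates a high peak at $A=0$. REML removes this peak.

\section{Exact Calculations}\label{sec:exact}

We examine two designs in which the REML estimator is explicit. The first concerns the rate in Theorem~\ref{thm:main}, and the second concerns condition (A1). Write
\[
\varrho=\frac{R_{\rm EBLUP}-R_{\rm BLUP}}{R_{\rm LS}-R_{\rm BLUP}},
\]
so that the EBLUP is worse than LS exactly when $\varrho>1$.

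\begin{exa}\label{ex:bal}
Consider the balanced one-way layout with an intercept and $m+1$ clusters of size $n_0\ge2$, so that $\nu_1=m$. The shrinkage factor is $B=(1+n_0\theta_1)^{-1}$. Its REML estimator is the ratio of the within to the between mean square, truncated at one. Hence $\hat B/B=\min(1/B,F)$, where $F=(\chi^2_{\nu_0}/\nu_0)/(\chi^2_m/m)$ and the two chi-square variables are independent. By \eqref{regret} below,
\[
\varrho=\frac1m\,\E\bigl[\chi_m^2\{\min(1/B,F)-1\}^2\bigr].
\]
As $\theta_1\to\infty$, monotone convergence gives
\[
\varrho\ \uparrow\ \Bigl(1+\frac2{\nu_0}\Bigr)\frac m{m-2}-1=\frac{2(\nu_0+m)}{\nu_0(m-2)}
\]
for $m>2$, and $\varrho\uparrow\infty$ for $m\le2$. Thus $\sup_\theta\varrho>2/m$, and dominance fails for $m\le4$. This calculation is of a classical type~\cite{EM73,PH}. The threshold $m>4$ also appears in Chang, Huang and Ing~\cite[Example~1]{CHI}, for balanced clusters of growing size.
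\end{exa}

\begin{exa}\label{ex:rank}
Let $r=2$, with no fixed effects. Split the observations into three groups of sizes $1$, $M$ and $\nu_0\ge1$. Let $Z_1$ consist of the coordinate vectors of the first two groups, and $Z_2$ of those of the second group. The groups then have variances $v^2(1+\theta_1)$, $v^2(1+\theta_1+\theta_2)$ and $v^2$.

Fix $\theta_1$ and let $\theta_2\to\infty$, keeping the standardized observations fixed. The mean square of the second group eventually exceeds the other two. From then on, $\hat\theta_1$ and $\hat v^2$ are the estimators based on the first and third groups alone. The contribution of the second group to $R_{\rm LS}-R_{\rm BLUP}$ tends to zero. By Fatou's lemma, $\liminf\varrho$ is at least the expression for $\varrho$ in Example~\ref{ex:bal} with $m=1$ and $B=(1+\theta_1)^{-1}$. This exceeds one for large $\theta_1$.

Both $Z_1$ and $Z_2$ have rank at least $M$, which can be arbitrarily large. Therefore (A1) cannot be replaced by a lower bound on the ranks of the $Z_k$.
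\end{exa}

\section{Discussion}\label{sec:disc}

We have shown that the EBLUP based on REML dominates LS once each variance component has enough degrees of freedom of its own, however unbalanced the data. Three questions remain.

First, the constants produced by the proofs are large. Example~\ref{ex:bal} shows that $m\ge5$ is necessary in Theorem~\ref{thm:main} when $r=1$, but we do not know whether it is sufficient for any $r$, or what the smallest dimension in Theorem~\ref{thm:means} is. Second, we do not know whether the required $m$ must grow with $r$. Third, (A1) excludes nested factors, because the coarser factor has $\nu_k=0$. Example~\ref{ex:rank} shows that nested designs need an additional condition, and it would be useful to find the right one.

\appendix
\section*{Supplementary Material}

Appendix~\ref{app:lem} states three lemmas. Appendix~\ref{app:thm} derives the results of Section~\ref{sec:main} from them, and Appendix~\ref{app:pf} proves the lemmas.

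Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line. We write $\|\cdot\|_F$ and $\|\cdot\|_{\op}$ for the Frobenius and operator norms, $\preceq$ for the Loewner order, and $\|Y\|_q=(\E|Y|^q)^{1/q}$ for a random variable $Y$.

\section{Auxiliary Lemmas}\label{app:lem}

We begin with the standard decomposition of the risk~\cite{KH}. Suppose that $y=\mu+e$, where $e\sim N(0,\Psi)$ is independent of the Gaussian vector $\mu$, and that $w=K'y\sim N(0,\Sigma)$. Then $\E(e\mid w)=\Psi K\Sigma^{-1}w$. Hence a predictor of the form $y-\Psi K\phi(w)$ has risk
\begin{equation}\label{decomp}
\E\|e-\Psi K\Sigma^{-1}w\|^2+\E\|\Psi K\{\phi(w)-\Sigma^{-1}w\}\|^2 ,
\end{equation}
and the first term is $R_{\rm BLUP}$.

In model \eqref{model}, write $H=H(\theta)$ and $\hat H=H(\hat\theta)$. Let $P$ be the orthogonal projection on the sum of the ranges of $V_1,\dots,V_r$. Both $H$ and $\hat H$ commute with $P$ and act as the identity on its kernel, which has dimension $\nu_0$. The LS predictor is $y-K(I-P)w$. Thus \eqref{decomp} gives
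\begin{equation}\label{regret}
R_{\rm EBLUP}-R_{\rm BLUP}=\E\|P(\hat H^{-1}-H^{-1})w\|^2,\qquad R_{\rm LS}-R_{\rm BLUP}=v^2g,
\end{equation}
where $g=\tr(PH^{-1})>0$.

Let $\psi(x)=\log\cosh(x/2)$, which is even and increasing in $|x|$. If $t=\psi(x)$, then $|x|/2=t+\log\{1+(1-e^{-2t})^{1/2}\}$. Therefore
\begin{equation}\label{psi}
|x|\le2\psi(x)+2\{2\psi(x)\}^{1/2}.
\end{equation}
For positive definite $\Sigma$ and $\hat\Sigma$, let $s_1,\dots,s_n$ be the eigenvalues of $\Sigma^{-1}\hat\Sigma$, and define
\begin{equation}\label{hT}
h=\sum_{l=1}^n\psi(\log s_l),\qquad
T=\bigl\|(\hat\Sigma^{-1}+\Sigma^{-1})^{-1/2}(\hat\Sigma^{-1}-\Sigma^{-1})w\bigr\|^2 .
\end{equation}
Let $f_\Sigma$ denote the $N(0,\Sigma)$ density. A direct calculation gives $e^{-h/2}=\int(f_\Sigma f_{\hat\Sigma})^{1/2}$, the Hellinger affinity.

The first lemma controls $h$ and $T$ for an arbitrary design. Its proof follows the affinity and covering method of Le Cam~\cite{LeCam} and Wong and Shen~\cite{WS}. The point is to make the covering numbers free of $n$ and of the matrices involved.

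\begin{lem}\label{lem:lik}
Let $W_1,\dots,W_d$ be positive semidefinite $n\times n$ matrices. Let $\mathcal C$ be the set of positive definite matrices of the form $\sum_ka_kW_k$ with all $a_k\ge0$. Suppose that $w\sim N(0,\Sigma)$, and that $\hat\Sigma=\hat\Sigma(w)\in\mathcal C$ satisfies $f_{\hat\Sigma}(w)\ge f_\Sigma(w)$ almost surely. Then, with $L=d\log(2d)$ and an absolute constant $C_1$,
\[
\E\exp\{(h+T)/72\}\le e^{C_1L}.
\]
\end{lem}

For $m>0$, put
\begin{equation}\label{zeta}
\zeta=8\{h/m+(h/m)^{1/2}\}.
\end{equation}
By \eqref{psi},
\begin{equation}\label{psizeta}
\psi(x)\le 2h/m\quad\Longrightarrow\quad|x|\le\zeta/2.
\end{equation}

\begin{lem}\label{lem:mom}
There is an absolute constant $C_2$ such that, under the assumptions of Lemma~\ref{lem:lik} and for $m\ge C_2L$,
\[
\|T\|_8\le CL,\qquad \|\zeta\|_8^2\le CL/m,\qquad \|e^{2\zeta}\|_8\le C .
\]
\end{lem}

The last lemma is deterministic. It is the only place where (A1) and (A2) enter the bounds. For each component it provides one number $\lambda_k$ that governs both the gain and the estimation error.

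\begin{lem}\label{lem:own}
Assume (A1) and (A2). Define $h$ and $\zeta$ with $\Sigma=v^2H$ and $\hat\Sigma=\hat v^2\hat H$. Then $|\log(\hat v^2/v^2)|\le\zeta/2$. Moreover, there are numbers $\lambda_1,\dots,\lambda_r>0$, depending only on the design, such that for $k=1,\dots,r$,
\begin{enumerate}
\item[(i)] $\displaystyle g\ge\frac{m}{2(1+\theta_k\lambda_k)}$;
\item[(ii)] $\displaystyle\Bigl|\log\frac{1+\hat\theta_k\lambda_k}{1+\theta_k\lambda_k}\Bigr|\le\zeta$.
\end{enumerate}
\end{lem}

\section{Theoretical Proofs}\label{app:thm}

\subsection{Proof of Theorem~\ref{thm:main}}

Dividing $w$ by $v$, we may assume that $v^2=1$. Write $s=\hat v^2$, so that $\Sigma=H$ and $\hat\Sigma=s\hat H$. The true parameter is feasible in \eqref{reml}. Hence Lemma~\ref{lem:lik} applies with $d=r+1$ and the matrices $I,V_1,\dots,V_r$.

Put $a=P(\hat H^{-1}-H^{-1})w$. Since $L\le Cr\log(2r)$, it suffices by \eqref{regret} to prove that
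\begin{equation}\label{goal}
\E\|a\|^2\le C\,\frac{rL}{m}\,g
\end{equation}
whenever $m/(rL)$ exceeds a sufficiently large absolute constant. In particular, we may use Lemma~\ref{lem:mom}. We also use the fact that a positive semidefinite quadratic form $Q$ in a centered Gaussian vector satisfies $\|Q\|_2\le\sqrt3\,\E Q$.

We first derive a bound that holds in all cases. Let $\kappa=\|PH^{-1}\|_{\op}$, $\hat\kappa=\|P\hat H^{-1}\|_{\op}$ and $G=\|PH^{-1}w\|^2$. Then $\kappa\le\min(1,g)$, $\hat\kappa\le1$ and $\E G=g$. We have
\[
a=sP(\hat\Sigma^{-1}-\Sigma^{-1})w+(s-1)PH^{-1}w .
\]
The matrix $\hat\Sigma^{-1}+\Sigma^{-1}$ commutes with $P$, and its norm on the range of $P$ is at most $\hat\kappa/s+\kappa$. By the definition of $T$,
\[
\|a\|^2\le2(s\hat\kappa+s^2\kappa)T+2(s-1)^2G .
\]
Lemma~\ref{lem:own} gives $|\log s|\le\zeta/2$. Therefore
\begin{equation}\label{crude}
\|a\|^2\le2e^{\zeta}(\hat\kappa+\kappa)T+\zeta^2e^{\zeta}G .
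\end{equation}
By H\"older's inequality and Lemma~\ref{lem:mom},
\begin{equation}\label{second}
\E(\zeta^2e^\zeta G)\le\|\zeta\|_8^2\,\|e^\zeta\|_4\,\|G\|_2\le CLg/m .
\end{equation}

\medskip\noindent\emph{Case 1: $\theta_k\lambda_k\le1$ for some $k$.}
Here $g\ge m/4$ by Lemma~\ref{lem:own}(i). Using $\hat\kappa+\kappa\le2$ in \eqref{crude}, together with \eqref{second} and Lemma~\ref{lem:mom}, we obtain
\[
\E\|a\|^2\le CL+CLg/m\le CLg/m .
\]
This proves \eqref{goal} in Case 1.

\medskip\noindent\emph{Case 2: $\theta_k\lambda_k>1$ for every $k$.}
Let $\eta_k=\hat\theta_k/\theta_k-1$. Since
\[
\frac{1+\hat\theta_k\lambda_k}{1+\theta_k\lambda_k}-1=\eta_k\,\frac{\theta_k\lambda_k}{1+\theta_k\lambda_k},
\]
Lemma~\ref{lem:own}(ii) gives $|\eta_k|\le2(e^\zeta-1)$. Define the event $\mathcal E=\{\zeta\le1/(16\sqrt r)\}$. On $\mathcal E$ we have $|\eta_k|\le4\zeta$, and so the Euclidean norm of $\eta=(\eta_1,\dots,\eta_r)$ satisfies
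\begin{equation}\label{eta}
\|\eta\|\le4\sqrt r\,\zeta\le1/4 .
\end{equation}

We first bound the contribution of $\mathcal E$. Let $U_k=\theta_kH^{-1/2}V_kH^{-1/2}$ and $z=H^{-1/2}w\sim N(0,I)$. The $U_k$ are positive semidefinite with $\sum_kU_k\preceq I$, and hence $\sum_kU_k^2\preceq I$. With $\Delta=\sum_k\eta_kU_k$, we have $\hat H=H^{1/2}(I+\Delta)H^{1/2}$. On $\mathcal E$, $\|\Delta\|_{\op}\le1/4$, so
\[
a=\sum_{j\ge1}(-1)^jPH^{-1/2}\Delta^jz .
\]
Define $Y_j\ge0$ by
\[
Y_j^2=\sum_{k_1,\dots,k_j=1}^r\|PH^{-1/2}U_{k_1}\cdots U_{k_j}z\|^2 .
\]
Expanding $\Delta^j$ and applying the Cauchy--Schwarz inequality gives $\|PH^{-1/2}\Delta^jz\|\le\|\eta\|^jY_j$. Summing over the innermost index first, and using $\sum_kU_k^2\preceq I$ repeatedly, gives
\[
\sum_{k_1,\dots,k_j}U_{k_1}\cdots U_{k_j}U_{k_j}\cdots U_{k_1}\preceq I .
\]
Hence $\E Y_j^2\le\tr(PH^{-1})=g$. As $Y_j^2$ is a quadratic form in $z$ with nonrandom coefficients, $\|Y_j\|_4^2\le\sqrt3\,g$. By \eqref{eta}, on $\mathcal E$,
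\[
\|a\|\le4\sqrt r\,\zeta\sum_{j\ge1}4^{-(j-1)}Y_j .
\]
The Cauchy--Schwarz and Minkowski inequalities and Lemma~\ref{lem:mom} now yield
\begin{equation}\label{good}
\E(\|a\|^2\,1_{\mathcal E})\le16r\|\zeta\|_4^2\Bigl(\sum_{j\ge1}4^{-(j-1)}\|Y_j\|_4\Bigr)^2\le C\,\frac{rL}m\,g .
\end{equation}

It remains to treat $\mathcal E^c$. A small probability is not enough here, because $g$ can be arbitrarily small. We claim that
\begin{equation}\label{kappa}
\hat\kappa\le2e^\zeta g .
\end{equation}
Let $\tau=\max_k(1+\theta_k\lambda_k)^{-1}$, so that $\tau\le2g/m\le g$ by Lemma~\ref{lem:own}(i). If $2\tau e^\zeta>1$, then $\hat\kappa\le1<2e^\zeta g$. Otherwise $1\le\frac12e^{-\zeta}(1+\theta_k\lambda_k)$ for every $k$, and Lemma~\ref{lem:own}(ii) gives
\[
\hat\theta_k\lambda_k\ge e^{-\zeta}(1+\theta_k\lambda_k)-1\ge\tfrac12e^{-\zeta}\theta_k\lambda_k .
\]
Then $\hat H\succeq\frac12e^{-\zeta}H$, so $\hat\kappa\le2e^\zeta\kappa\le2e^\zeta g$. This proves \eqref{kappa}.

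By \eqref{zeta}, $h>m/(2^{16}r)$ on $\mathcal E^c$. Lemma~\ref{lem:lik} and Markov's inequality give
\[
\Pr(\mathcal E^c)\le\exp\Bigl(C_1L-\frac{m}{72\cdot2^{16}r}\Bigr)\le e^{-cm/r},
\]
provided that $m/(rL)$ is large enough. In particular, $\Pr(\mathcal E^c)^{1/2}\le Cr/m$. Combining \eqref{crude}, \eqref{second} and \eqref{kappa},
\[
\E(\|a\|^2\,1_{\mathcal E^c})\le6g\,\|e^{2\zeta}\|_4\,\|T\|_4\Pr(\mathcal E^c)^{1/2}+CLg/m\le C\,\frac{rL}m\,g .
\]
Together with \eqref{good}, this proves \eqref{goal}, and hence \eqref{mainbound}. Strict dominance follows because $g>0$ and the factor in \eqref{mainbound} is less than one. \qed

\subsection{Proof of Corollary~\ref{coro}}

In any design, $\nu_k\ge\rank(Z)-\rank(Z_{-k})-p$ and $\nu_0\ge N-\rank(Z)-p$. In (i), $\rank(Z)=Mr$ and $\rank(Z_{-k})=M(r-1)$. In (ii), $\rank(Z_k)=M_k$, and connectedness gives $\rank(Z)=M_1+M_2-1$. The stated values of $m$ follow, and Theorem~\ref{thm:main} applies. \qed

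\subsection{Proof of Theorem~\ref{thm:means}}

Order the variances so that $D_1\le\dots\le D_m$, and let $D=\diag(D_1,\dots,D_m)$. In case (i), let $n=m$ and $K=I_m$. In case (ii), let $n=m-1$, and let the columns of $K$ be an orthonormal basis of the complement of $\mathbf 1=(1,\dots,1)'$ that diagonalizes $K'DK$. In both cases, write $k_1,\dots,k_n$ for the columns of $K$, and
\[
K'DK=\diag(\lambda_1,\dots,\lambda_n),\qquad 0<\lambda_1\le\dots\le\lambda_n .
\]
Then $w=K'y\sim N(0,\Sigma)$ with $\Sigma=\diag(A+\lambda_i)$, and $\hat A$ maximizes the likelihood of $w$. The rule \eqref{em} equals $y-DK\hat\Sigma^{-1}w$, where $\hat\Sigma=\diag(\hat A+\lambda_i)$.

Put
\[
a_i=\Bigl(\frac1{\hat A+\lambda_i}-\frac1{A+\lambda_i}\Bigr)w_i,\qquad c_i=\|Dk_i\|^2\ge\lambda_i^2 .
\]
The estimator $\hat A$ depends only on $w_1^2,\dots,w_n^2$, so $\E(a_ia_l)=0$ for $i\ne l$ by sign symmetry. Thus \eqref{decomp} gives
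\[
R_{\rm EBLUP}-R_{\rm BLUP}=\sum_{i=1}^nc_i\E a_i^2,\qquad
\Gamma:=R_{\rm LS}-R_{\rm BLUP}=\sum_{i=1}^n\frac{c_i}{A+\lambda_i}.
\]
We apply Lemmas~\ref{lem:lik} and \ref{lem:mom} with $d=2$, and with $n$ in place of $m$ in \eqref{zeta}. Let $j=\lceil n/2\rceil$. We treat the indices $i\ge j$ and $i<j$ separately.

Let $s_i=(\hat A+\lambda_i)/(A+\lambda_i)$. Since $|\log s_i|$ is nonincreasing in $i$, we have $j\,\psi(\log s_j)\le h$. By \eqref{psizeta}, $|\log s_i|\le\zeta$ for all $i\ge j$. For these $i$, with $z_i=w_i/(A+\lambda_i)^{1/2}\sim N(0,1)$,
\[
(A+\lambda_i)\,\E a_i^2=\E\{(s_i^{-1}-1)^2z_i^2\}\le\E(\zeta^2e^{2\zeta}z_i^2)\le C/n .
\]
Hence
\begin{equation}\label{upper}
\sum_{i\ge j}c_i\E a_i^2\le C\Gamma/n .
\end{equation}

Next we show that
\begin{equation}\label{ci}
c_i\le M\lambda_i\lambda_j\qquad(i<j),
\end{equation}
with $M=1$ in case (i) and $M=2(m+1)^{1/2}$ in case (ii). Case (i) is immediate, since $c_i=\lambda_i^2$. In case (ii), $Dk_i=\lambda_ik_i+t_i\mathbf 1/\sqrt m$ for a scalar $t_i$, so that $c_i=\lambda_i^2+t_i^2$. The $l$-th coordinate of this identity reads $(D_l-\lambda_i)k_{i,l}=t_i/\sqrt m$. Since $k_i$ is a unit vector, every nonempty index set $J$ satisfies
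\[
|J|\,t_i^2/m\le\max_{l\in J}(D_l-\lambda_i)^2 .
\]
By Cauchy's interlacing theorem, $D_l\le\lambda_l$ for $l\le n$. Taking $J=\{1\}$ gives $t_i^2\le m\lambda_i^2$. Taking $J=\{1,\dots,j\}$ gives $t_i^2\le m\lambda_j^2/j\le3\lambda_j^2$ for $m\ge3$. Thus $c_i\le(m+1)\lambda_i^2$ and $c_i\le4\lambda_j^2$. The geometric mean of these two bounds is \eqref{ci}.

For every $t\ge0$, the function $\lambda/(t+\lambda)$ is nondecreasing in $\lambda$. Hence \eqref{ci} implies $c_i/(t+\lambda_i)\le M\lambda_j^2/(t+\lambda_j)$ for $i<j$. We use this with $t=\hat A$ and $t=A$. By \eqref{hT},
\[
T=\sum_{i=1}^na_i^2\Big/\Bigl(\frac1{\hat A+\lambda_i}+\frac1{A+\lambda_i}\Bigr),
\]
and therefore
\[
\sum_{i<j}c_ia_i^2\le MT\Bigl(\frac{\lambda_j^2}{\hat A+\lambda_j}+\frac{\lambda_j^2}{A+\lambda_j}\Bigr)
\le MT(e^\zeta+1)\frac{\lambda_j^2}{A+\lambda_j}.
\]
On the other hand,
\[
\Gamma\ge\sum_{i\ge j}\frac{\lambda_i^2}{A+\lambda_i}\ge\frac n2\cdot\frac{\lambda_j^2}{A+\lambda_j}.
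\]
Lemma~\ref{lem:mom} now gives $\sum_{i<j}c_i\E a_i^2\le CM\Gamma/n$. Adding \eqref{upper} proves both parts of the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:ml}}

Write $y_1=\mu_1+\sqrt\delta\,e$ with $e\sim N(0,1)$, and keep all the underlying variables fixed as $\delta\downarrow0$. The ML estimator $\hat A$ minimizes
\[
Q(t)=\sum_{i=1}^m\log(t+D_i)+\min_b\sum_{i=1}^m\frac{(y_i-b)^2}{t+D_i},\qquad t\ge0 .
\]
Since $D_i=1$ for $i\ge2$, we have $Q(t)\ge\log t$. Taking $b=y_1$ gives $Q(0)\le\log\delta+\sum_{i\ge2}(y_i-y_1)^2$. Hence
\[
\hat A\le\delta\exp\Bigl\{\sum_{i\ge2}(y_i-y_1)^2\Bigr\}\longrightarrow0 .
\]
The weight of $y_1$ in $\hat\beta$ then tends to infinity while the other weights stay bounded, so $\hat\beta\to\mu_1$. By \eqref{em}, $\hat\mu_i\to\mu_1$ for every $i\ge2$. Fatou's lemma gives
\[
\liminf_{\delta\downarrow0}R_{\rm EBLUP}\ge\sum_{i\ge2}\E(\mu_i-\mu_1)^2=2(m-1)A .
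\]
Since $R_{\rm LS}=m-1+\delta$, the result follows. \qed

\section{Proofs of Auxiliary Lemmas}\label{app:pf}

\subsection{Proof of Lemma~\ref{lem:lik}}

The quantities $h$ and $T$ and the likelihood ratio are invariant under the change of variables $z=\Sigma^{-1/2}w$. We may therefore assume that $\Sigma=I$. We discard any zero $W_k$ and rescale the others so that $\|W_k\|_{\op}=1$.

For $S\in\mathcal C$, let $h(S)$ and $T(S)$ be given by \eqref{hT} with $\hat\Sigma=S$, and let $\ell(S)=\log\{f_S(z)/f_I(z)\}$. For a symmetric matrix $F$, write $\|F\|_S=\|S^{-1/2}FS^{-1/2}\|_F$. Put $\rho=1/(3\sqrt d)$.

\medskip\noindent\emph{Step 1: a single matrix.}
Fix $S_0\in\mathcal C$ with eigenvalues $s_l$, and put $\varphi_l=(1-s_l)/(1+s_l)\in(-1,1)$. Then
\[
h(S_0)=-\tfrac12\sum_l\log(1-\varphi_l^2)\ge\tfrac12\sum_l\varphi_l^2 .
\]
In an eigenbasis of $S_0$,
\[
f_I(z)\,e^{\ell(S_0)/2+T(S_0)/16}
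=\prod_l(2\pi)^{-1/2}s_l^{-1/4}\exp\Bigl\{-\frac{z_l^2}2\cdot\frac{1+s_l}{2s_l}\Bigl(1-\frac{\varphi_l^2}4\Bigr)\Bigr\}.
\]
Integrating, and using $(1-x)^{1/4}\le1-x/4$ on $[0,1]$, we get
\begin{equation}\label{one}
\E\,e^{\ell(S_0)/2+T(S_0)/16}=\prod_l(1-\varphi_l^2)^{1/4}(1-\varphi_l^2/4)^{-1/2}\le e^{-h(S_0)/4}.
\end{equation}
Let $\E_*$ denote expectation under the probability density proportional to the integrand above. Under this law, $u=S_0^{-1/2}z$ is $N(0,\Omega)$, where $\Omega$ has eigenvalues $(1+\varphi_l)/(1-\varphi_l^2/4)$. Consequently
\[
\|\Omega\|_{\op}\le\tfrac83,\qquad \|\Omega-I\|_F\le\tfrac53\{2h(S_0)\}^{1/2}.
\]
Let $F$ be symmetric with $\|F\|_F\le1/12$. Then $M=2\Omega^{1/2}F\Omega^{1/2}$ satisfies $\|M\|_F\le4/9$. We use the inequality
\begin{equation}\label{log}
\log(1+x)\ge x-x^2\qquad(|x|\le1/2).
\end{equation}
It gives
\begin{align}
\E_*\,e^{u'Fu-\tr F}&=\det(I-M)^{-1/2}e^{-\tr F}
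\le\exp\bigl[\tr\{(\Omega-I)F\}+\|M\|_F^2/2\bigr]\notag\\
&\le\exp\bigl\{h(S_0)^{1/2}/5+1/8\bigr\}
\le\exp\bigl\{h(S_0)/8+2/25+1/8\bigr\}.\label{tilt}
\end{align}

\medskip\noindent\emph{Step 2: a small neighborhood.}
We show that
\begin{equation}\label{local}
\E\sup_{S\in\mathcal C:\ \|S-S_0\|_{S_0}\le\rho}e^{\ell(S)/2+T(S)/72}\le3d\,e^{-h(S_0)/8}.
\end{equation}
Write such an $S$ as $S_0^{1/2}(I+\Delta)S_0^{1/2}$. Then $\|\Delta\|_F\le\rho\le1/3$, and $\Delta$ lies in a fixed linear space $\mathcal L$ of symmetric matrices of dimension at most $d$. We have $(I+\Delta)^{-1}=I-\Delta+\Delta(I+\Delta)^{-1}\Delta$ and $(I+\Delta)^{-1}\succeq\frac23I$. Together with \eqref{log}, these give
\begin{equation}\label{ell}
\ell(S)\le\ell(S_0)+\tfrac12(u'\Delta u-\tr\Delta)+\tfrac12\rho^2-\tfrac13\|\Delta u\|^2 .
\end{equation}
Next,
\[
(S^{-1}+I)^{-1}\preceq\tfrac32(S_0^{-1}+I)^{-1},\qquad (S_0^{-1}+I)^{-1}\preceq S_0,
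\]
and
\[
\|S_0^{1/2}(S^{-1}-S_0^{-1})z\|=\|(I+\Delta)^{-1}\Delta u\|\le2\|\Delta u\| .
\]
Splitting $S^{-1}-I$ as $(S_0^{-1}-I)+(S^{-1}-S_0^{-1})$ therefore yields
\begin{equation}\label{TT}
T(S)\le3T(S_0)+12\|\Delta u\|^2 .
\end{equation}
When \eqref{ell} and \eqref{TT} are combined, the terms in $\|\Delta u\|^2$ cancel:
\[
\frac{\ell(S)}2+\frac{T(S)}{72}\le\frac{\ell(S_0)}2+\frac{T(S_0)}{16}+\frac{u'\Delta u-\tr\Delta}4+\frac1{36}.
\]
Let $\{F_i\}$ be an orthonormal basis of $\mathcal L$ for the Frobenius inner product. The coordinates of $\Delta/4$ in this basis have absolute sum at most $\sqrt d\,\rho/4=1/12$. Hence
\[
e^{(u'\Delta u-\tr\Delta)/4}\le\sum_{F\in\{\pm F_i/12\}}e^{u'Fu-\tr F}.
\]
The right side has at most $2d$ terms and does not depend on $S$. By \eqref{one} and \eqref{tilt}, the left side of \eqref{local} is at most
\[
2d\exp\{-h(S_0)/8+2/25+1/8+1/36\}\le3d\,e^{-h(S_0)/8}.
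\]

\medskip\noindent\emph{Step 3: covering.}
For an integer $j\ge1$, let $\mathcal C_j=\{S\in\mathcal C:j-1\le h(S)<j\}$. We show that $\mathcal C_j$ is covered by at most $(70dj)^{2d}$ neighborhoods of the form in \eqref{local}, with centers in $\mathcal C_j$.

Since $\psi(x)\ge|x|/2-\log2$, every $S\in\mathcal C_j$ satisfies $\Lambda^{-1}I\preceq S\preceq\Lambda I$ with $\Lambda=4e^{2j}$. Fix one representation $S=\sum_ka_kW_k$ for each such $S$. As $a_kW_k\preceq S$, we have $a_k\le\Lambda$. Cover $[0,\Lambda]$ by the interval $[0,1/(d\Lambda)]$ and consecutive intervals whose endpoints have ratio two. This takes at most $2+\log_2(d\Lambda^2)\le13dj$ intervals. Their products divide $\mathcal C_j$ into at most $(13dj)^d$ cells. If $S$ and $S'$ lie in the same cell, their coefficients satisfy $a_k'\le2a_k+1/(d\Lambda)$, and hence
\begin{equation}\label{cell}
S'\preceq2S+\Lambda^{-1}I\preceq3S .
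\end{equation}

Fix a nonempty cell and a matrix $S_*$ in it. We use the fact that $\mathrm{dist}(S,S')=\|\log(S^{-1/2}S'S^{-1/2})\|_F$ is a metric on the positive definite matrices~\cite[Chapter~6]{Bhatia}. By \eqref{psi} and Minkowski's inequality, each $S\in\mathcal C_j$ satisfies
\[
\mathrm{dist}(I,S)\le2h(S)+2\{2h(S)\}^{1/2}\le5j .
\]
Thus $\mathrm{dist}(S_*,S)\le10j$ for $S$ in the cell. By \eqref{cell}, the eigenvalues of $S_*^{-1}S$ lie in $[1/3,3]$, where $|x-1|\le2|\log x|$. It follows that $\|S-S_*\|_{S_*}\le20j$.

The cell therefore lies in a ball of radius $20j$ in a normed space of dimension at most $d$. By comparing volumes, a maximal $(\rho/3)$-separated subset of the cell has at most $(1+120j/\rho)^d\le(361dj)^d$ points. Each $S$ in the cell is within $\rho/3$ of one such point $S_0$ in the norm $\|\cdot\|_{S_*}$. By \eqref{cell},
\[
\|S-S_0\|_{S_0}\le3\|S-S_0\|_{S_*}\le\rho .
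\]
Since $13\cdot361<70^2$, the covering claim follows.

\medskip\noindent\emph{Step 4: summation.}
By assumption, $\ell(\hat\Sigma)\ge0$. Steps 2 and 3 give
\begin{align*}
\E\,e^{(h+T)/72}&\le\sum_{j\ge1}e^{j/72}\,\E\sup_{S\in\mathcal C_j}e^{\ell(S)/2+T(S)/72}\\
&\le3d\,e^{1/8}\sum_{j\ge1}(70dj)^{2d}e^{-j/9},
\end{align*}
where an empty $\mathcal C_j$ contributes zero. The suprema are measurable, because the functions involved are continuous in $S$. Finally, $j^{2d}e^{-j/18}\le(14d)^{2d}$ and $\sum_{j\ge1}e^{-j/18}\le18$. The last display is thus at most $62d\,(980d^2)^{2d}\le e^{C_1L}$. \qed

\subsection{Proof of Lemma~\ref{lem:mom}}

Lemma~\ref{lem:lik} gives $\Pr(h+T>72C_1L+t)\le e^{-t/72}$ for $t\ge0$. Since $L\ge\log2$, it follows that $\|h+T\|_8\le CL$. This proves the first bound. With \eqref{zeta} and $L/m\le1$, it also proves the second.

For the third bound, note that $\zeta\le12h/m+4$. Choose $C_2$ so large that $m\ge72\cdot192$. Jensen's inequality then gives
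\[
\E\,e^{16\zeta}\le e^{64}\,\E\,e^{192h/m}\le e^{64}\bigl(e^{C_1L}\bigr)^{72\cdot192/m}\le C . \tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:own}}

By the Cauchy--Schwarz inequality, the Hellinger affinity of two densities cannot decrease when we pass to marginals. Hence, for any matrix $Q$ with orthonormal columns, the value of $h$ for the pair $(Q'\Sigma Q,Q'\hat\Sigma Q)$ is at most its value for $(\Sigma,\hat\Sigma)$.

Let $x_0=\log(\hat v^2/v^2)$. If $v^2$ is known, then $x_0=0$. Otherwise, take the columns of $Q$ to span the kernel of $P$. This gives $\nu_0\psi(x_0)\le h$, and so $|x_0|\le\zeta/2$ by (A2) and \eqref{psizeta}.

Now fix $k\ge1$. Let $\mathcal S_k$ consist of the vectors in the range of $P$ that are orthogonal to the ranges of all $V_l$ with $l\ne k$. The range of $P$ has dimension $\rank(X,Z)-\rank(X)$. The sum of the ranges of these $V_l$ has dimension $\rank(X,Z_{-k})-\rank(X)$. Thus $\dim\mathcal S_k=\nu_k$.

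The quadratic form of $V_k$ is positive definite on $\mathcal S_k$, because a vector in the range of $P$ that is annihilated by every $V_l$ is zero. Choose the columns of $Q$ to be an orthonormal basis of $\mathcal S_k$ with $Q'V_kQ=\diag(\lambda_{k,1},\dots,\lambda_{k,\nu_k})$. Then
\[
Q'HQ=\diag(1+\theta_k\lambda_{k,i}),\qquad Q'\hat HQ=\diag(1+\hat\theta_k\lambda_{k,i}).
\]
Let $\lambda_k>0$ be a median of the $\lambda_{k,i}$. By (A1), at least $m/2$ of these numbers are at most $\lambda_k$, and at least $m/2$ of them are at least $\lambda_k$.

For (i), we use $QQ'\preceq P$ and $Q'H^{-1}Q\succeq(Q'HQ)^{-1}$. These give
\[
g\ge\tr(Q'H^{-1}Q)\ge\sum_{i=1}^{\nu_k}\frac1{1+\theta_k\lambda_{k,i}}\ge\frac m{2(1+\theta_k\lambda_k)} .
\]

For (ii), put $x(\lambda)=\log\{(1+\hat\theta_k\lambda)/(1+\theta_k\lambda)\}$. The comparison of affinities gives
\[
\sum_{i=1}^{\nu_k}\psi\{x_0+x(\lambda_{k,i})\}\le h .
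\]
So there is an index $i$ with $\lambda_{k,i}\ge\lambda_k$ and $\psi\{x_0+x(\lambda_{k,i})\}\le2h/m$. By \eqref{psizeta} and $|x_0|\le\zeta/2$, we have $|x(\lambda_{k,i})|\le\zeta$. The function $x$ is monotone with $x(0)=0$, so $|x(\lambda_k)|\le|x(\lambda_{k,i})|\le\zeta$. \qed

\end{document}
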